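# A complete irreducibility criterion for conformal oscillator representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu gave sufficient conditions for the irreducibility of two families of conformal oscillator representations of $\mathfrak{so}(N+2,\mathbb C)$. One family acts on exponential polynomials, and the other arises by swapping certain differential and multiplication operators. We give a necessary and sufficient condition. It allows any swap, combined with any linear exponential and any finite-dimensional irreducible $\mathfrak{so}(N)$-module of coefficients. We deduce it from a criterion for simple holonomic modules over the Weyl algebra, expressed through nearby and vanishing cycles along the light cone.

## 1. Introduction

### 1.1. The modules

Fix $N\ge3$ and put $n=\lfloor N/2\rfloor$. Identify $\mathbb C^N$ with its dual by the standard bilinear form. In the Weyl algebra $D=\mathbb C\langle x_i,\partial_i\rangle$ put
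$$q=\sum x_i^2,\qquad \Delta=\sum\partial_i^2,\qquad E=\sum x_i\partial_i,\qquad L_{ij}=x_i\partial_j-x_j\partial_i .$$
Let $V$ be a finite-dimensional irreducible $\mathfrak{so}(N)$-module, on which the matrix $e_{ij}-e_{ji}$ acts by $\sigma_{ij}$. For $c\in\mathbb C$, the operators
$$\partial_i,\qquad H=E+c,\qquad J_{ij}=L_{ij}+\sigma_{ij},\qquad K_i=x_iH-\tfrac12q\partial_i+\sum_jx_j\sigma_{ij}\tag{1.1}$$
define a homomorphism $\mathfrak g=\mathfrak{so}(N+2)\to D\otimes\operatorname{End}V$ [XZ]. So every $D$-module $P$ gives a $\mathfrak g$-module $F(P,V,c)=P\otimes V$.

Let $Z\subset\mathbb C^N$ be a linear subspace, and let $A=a+Z^\perp$ be an affine subspace. Let $P_A$ be the simple $D$-module generated by $e^{a\cdot x}\delta_Z$. Its defining relations are $\ell\cdot x=0$ for $\ell\in Z^\perp$ and $z\cdot\partial=z\cdot a$ for $z\in Z$.

These modules account for all swaps and linear exponentials. In any linear coordinates, substitute $x_i\mapsto\partial_i$, $\partial_i\mapsto-x_i$ for any set of indices, and act on $\mathbb C[x]e^{a\cdot x}$. The result is some $P_A$, twisted by a translation of the $x_i$. Translations preserve the span of (1.1), so they do not affect irreducibility.

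### 1.2. Previous results

For $A=\mathbb C^N$ and $A=\{0\}$ one obtains generalized Verma modules and their duals. Their irreducibility is decided by Jantzen's criterion [J]. The case $A=\{0\}$ is also studied by Xu–Zhao [XZ] and Zhou–Xu [ZX].

For other $A$, the best results I know are Theorems 1 and 2 of Xu [X1]; see also his book [X2]. They concern trivial $V$ and prove irreducibility in two cases:

* $A=\{a\}$ with $a\cdot a\ne0$, for every $c$;
* the swapped representations $\pi_c^{n_1,n_2}$, $1\le n_1\le n_2\le n$, for $c\notin\frac12\mathbb Z$. Here $A$ is an isotropic linear subspace of dimension $n+n_1-n_2$.

Grantcharov and Nguyen [GN] gave a simplicity criterion for the analogous modules over $\mathfrak{sl}(n+1)$.

### 1.3. New results

Let $(\lambda_1,\dots,\lambda_n)$ be the highest weight of $V$. Put
$$s=\frac N2-c,\qquad \mu_i=\lambda_i+\frac N2-i,\qquad \kappa=\begin{cases}|\lambda_n|,&N\text{ even},\\ \lambda_n-\lfloor\lambda_n\rfloor\in\{0,\frac12\},&N\text{ odd}.\end{cases}$$

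**Theorem A.** *Let $A=a+Z^\perp$ be any affine subspace other than $\{0\}$ and $\mathbb C^N$. Let $f=q|_A$, and let $k$ be the rank of $q|_{Z^\perp}$. Then $F(P_A,V,c)$ is reducible if and only if at least one of the following holds.*

* **(a)** *$c-\kappa\in\mathbb Z$, $\ \kappa<|s|<\mu_1$, and $|s|\notin\{\mu_1,\dots,\mu_n\}$.*
* **(b)** *$f$ is a nonzero constant, $N$ is odd, $\kappa=\frac12$, and $s=0$.*
* **(c)** *$f=0$ and $s+\kappa\in\mathbb Z_{>0}$.*
* **(d)** *$f$ is nonconstant and $\kappa-s\in\mathbb Z_{>0}$.*
* **(e)** *$f$ is nonconstant, $0$ is a critical value of $f$, and $s-\kappa\in\frac k2+\mathbb Z$.*
* **(f)** *$0\in A$ and $c-\kappa\in\mathbb Z$, excluding the case where $A=A^\perp$ and $s=\kappa=0$.*

In particular, we obtain the sharp form of Xu's theorems.

**Corollary B.** *Let $V$ be trivial.*

1. *For $a\neq0$, the module $\mathbb C[x]e^{a\cdot x}$ is reducible if and only if $a\cdot a=0$ and $\frac N2-c\in\mathbb Z_{>0}$.*
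2. *The representation $\pi_c^{n_1,n_2}$ of $\mathfrak{so}(2n+2)$ is irreducible if and only if either $c\notin\mathbb Z$, or $n_1=n_2$ and $c=n$.*
3. *The representation $\pi_c^{n_1,n_2}$ of $\mathfrak{so}(2n+3)$ is irreducible if and only if $c\notin\mathbb Z\cup\{n-\frac12,n-\frac32,\dots\}$.*

Theorem A rests on a criterion for general holonomic modules. On a simple $D$-module $P$, each polynomial in the $\partial_i$ acts either injectively or locally nilpotently, because its torsion is a submodule. When $\Delta$ is injective, §4 defines a set $\Sigma(P)\subset\mathbb C$. It consists of the Kashiwara–Malgrange exponents of the Fourier transform of $P$ along the cone $\Delta=0$ minus its vertex.

**Theorem C.** *Let $P\not\cong\mathbb C[x]$ be a simple holonomic $D$-module. Then $F=F(P,V,c)$ is reducible if and only if at least one of the following holds.*

* **(1)** *Condition (a) of Theorem A holds.*
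* **(2)** *$\Delta$ is locally nilpotent on $P$, and $s+\kappa\in\mathbb Z_{>0}$.*
* **(3)** *$\Delta$ is injective on $P$, and $\kappa-s-1\in\Sigma(P)$.*
* **(4)** *$\Delta$ is injective on $P$, $N$ is odd, $\kappa=\frac12$, $s=0$, and $P[\Delta^{-1}]\cong\Delta^{1/2}P[\Delta^{-1}]$.*
* **(5)** *$F$ has a nonzero quotient on which all $\partial_i$ are locally nilpotent.*

*Condition (5) fails if some polynomial in the $\partial_i$ with nonzero constant term is locally nilpotent on $P$. If $E$ is diagonalizable on $P$, then (5) is equivalent to $\sum_iK_iF\ne F$.*

We make (5) explicit only in these two situations. Together they cover every $P_A$.

The use of translation functors and the de Rham complex in §2 follows the strategy of [GN]. The computation in §3 is modelled on the light-cone gauge of physics and on the Premet–Losev splitting of enveloping algebras into a Weyl algebra and a $W$-algebra. We prove the form needed here directly.

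## 2. Reduction to basic coefficients

Let $\mathfrak l=\mathbb CH\oplus\mathfrak{so}(N)$ and $\mathfrak p=\mathfrak l\oplus\sum\mathbb CK_i$. Take $-H$ as the zeroth Cartan coordinate, and let the span of the $\partial_i$ lie in the positive nilradical. The roots of $\mathfrak g$ are $\pm e_i\pm e_j$ for $0\le i<j\le n$, together with the $\pm e_i$ if $N$ is odd.

The image of a central element of $U(\mathfrak g)$ commutes with the $\partial_i$ and with $H$, so it is a constant matrix. By Schur's lemma it is a scalar. Evaluating on $1\otimes V\subset\mathbb C[x]\otimes V$ shows that every $F(P,V,c)$ has infinitesimal character
$$\Lambda=(s,\mu_1,\dots,\mu_n).$$
We call $\Lambda$ the *parameter* of $(V,c)$.

Write $\Lambda\to\Lambda'$ if $\nu=\Lambda'-\Lambda$ is integral and, for every root $\alpha$,
$$\langle\Lambda,\alpha^\vee\rangle\in\mathbb Z_{\ge0}\ \Longrightarrow\ \langle\Lambda',\alpha^\vee\rangle\ge0 .$$
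Write $\Lambda\leftrightarrow\Lambda'$ if this holds in both directions. Let $C$ be the finite-dimensional irreducible $\mathfrak g$-module with extreme weight $\nu$. The translation functor $\Psi$ tensors with $C$ and projects to generalized infinitesimal character $\Lambda'$. For $\Lambda\to\Lambda'$ we use three standard facts.

* **(T1)** The only weight $\nu'$ of $C$ for which $\Lambda+\nu'$ is Weyl conjugate to $\Lambda'$ is $\nu$ [Hu, §7.5].
* **(T2)** $\Psi$ sends any irreducible $\mathfrak g$-module of infinitesimal character $\Lambda$ to an irreducible module or zero [KV, Ch. VII].
* **(T3)** If $\Lambda\leftrightarrow\Lambda'$, then $\Psi$ is an equivalence between the categories of $\mathfrak g$-modules with these generalized infinitesimal characters [BG, §4].

**Lemma 2.1.** *If the parameters of $(V,c)$ and $(V',c')$ satisfy $\Lambda\to\Lambda'$, then $\Psi F(P,V,c)\cong F(P,V',c')$.*

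*Proof.* Let $t_i\in\mathfrak g$ be the element acting as $\partial_i$. For $X\in\mathfrak g$ write
$$e^{\operatorname{ad}\sum x_it_i}X=\sum v_i(x)t_i+X_{\mathfrak p}(x),\qquad X_{\mathfrak p}(x)\in\mathbb C[x]\otimes\mathfrak p .$$
For a finite-dimensional $\mathfrak p$-module $M$, the formula $X\mapsto\sum v_i\partial_i+X_{\mathfrak p}$ is the action on the coinduced module $\mathbb C[[x]]\otimes M$. It therefore defines a homomorphism $\mathfrak g\to D\otimes\operatorname{End}M$. This is (1.1) when $M=V$, with $H$ acting by $c$ and the $K_i$ by zero.

We obtain an exact functor $M\mapsto P\otimes M$. By the displayed formula, $\exp(\sum x_it_i|_C)$ is a $\mathfrak g$-isomorphism $(P\otimes V)\otimes C\to P\otimes(V\otimes C)$.

By the Weyl character formula, the irreducible $\mathfrak l$-module with parameter $\Lambda''$ occurs in $V\otimes C$ with multiplicity
$$\sum_{w\in W(\mathfrak l)}\det(w)\dim C_{w\Lambda''-\Lambda}.$$
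Suppose $\Lambda''$ is Weyl conjugate to $\Lambda'$. By (T1), a nonzero term has $w\Lambda''=\Lambda'$. Both parameters are strictly $\mathfrak l$-dominant, so $w=1$. Hence exactly one composition factor of $V\otimes C$ survives the projection, namely $(V',c')$. ∎

Call $(V,c)$ *basic* in the following cases:

* $V$ is trivial and $s$ is arbitrary;
* $N$ is odd, $V$ is the spin module, and $s=0$;
* $N$ is even, $V$ is a half-spin module, and $s=\pm\frac12$;
* $N$ is even, $\lambda=(1,\dots,1,\pm1)$, and $s=0$.

For a basic pair, $\kappa=\lambda_1\in\{0,\frac12,1\}$.

**Lemma 2.2.** *If (a) holds, then $F(P,V,c)$ is reducible for every $P\ne0$. Otherwise there is a basic pair with $\Lambda\leftrightarrow\Lambda'$, with the same class of $s-\kappa$ modulo $\mathbb Z$, and with the same truth value for each of the following statements:*

* *$s+\kappa\in\mathbb Z_{>0}$;*
* *$\kappa-s\in\mathbb Z_{>0}$;*
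* *$N$ is odd, $\kappa=\frac12$ and $s=0$;*
* *$N$ is even and $s=\kappa=0$.*

*Proof.* The parameter $\Lambda$ is integral exactly when $c-\kappa\in\mathbb Z$.

Under (a), it is also regular. The number $j$ of indices with $\mu_i>|s|$ satisfies $1\le j<N/2$. Put $l=j$ if $s>0$, and $l=N-j$ if $s<0$. Then $\Lambda\leftrightarrow\Lambda'$, where $\Lambda'$ is the parameter of $(\bigwedge^l\mathbb C^N,l)$. For this pair, (1.1) is the action by Lie derivatives on $l$-forms with coefficients in $P$, so it commutes with the de Rham differential. Since $D$ is simple, $P$ is faithful, and the differentials into and out of degree $l$ are both nonzero. The exact forms are therefore a nonzero proper submodule. Now apply Lemma 2.1 and (T3).

Suppose $c-\kappa\notin\mathbb Z$. The only possible integral roots outside $\mathfrak l$ are $\pm e_0$. They are integral precisely when $s-\kappa\in\mathbb Z$, which forces $N$ to be odd. Take $V'$ trivial and $s'\in s-\kappa+\mathbb Z$. If this class is $\mathbb Z$, choose $s'$ with the same sign ($+$, $0$ or $-$) as $s$.

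The remaining integral cases are listed below. The signs of $s'$ and $\lambda'_n$ are those of $s$ and $\lambda_n$.

| Case | $\lambda'$ | $s'$ |
|---|---|---|
| $\lvert s\rvert>\mu_1$ | $0$ | $\pm N/2$ |
| $\lvert s\rvert=\mu_i$ with $i<N/2$ | $0$ | $\pm(N/2-i)$ |
| $N$ odd, $s=0$ | $(\frac12,\dots,\frac12)$ | $0$ |
| $N$ even, $s=\kappa=0$ | $0$ | $0$ |
| $N$ even, $\lvert s\rvert=\kappa>0$ | $(\frac12,\dots,\frac12,\pm\frac12)$ | $\pm\frac12$ |
| $N$ even, $\lvert s\rvert<\kappa$ | $(1,\dots,1,\pm1)$ | $0$ |

In each row, every root has the same sign on $\Lambda$ and $\Lambda'$, and both $s-\kappa$ and $s'-\kappa'$ lie in $\frac N2+\mathbb Z$. The four statements are preserved by inspection. ∎

A basic pair with $\kappa=1$ satisfies $\Lambda\to\Lambda'$ for the half-spin module with the same sign of $\lambda_n$, and for both values $s'=\pm\frac12$. Lemma 2.1 and (T2) therefore give the following.

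**Lemma 2.3.** *For a basic pair with $\kappa=1$, the module $F(P,V,c)$ is reducible if either of these two half-spin translates is reducible.*

## 3. A normal form near the light cone

Extend $\partial_i,K_i,L_{ij},\sigma_{ij},J_{ij}$ linearly in each index. For linear forms $\alpha,\beta$, write the results as $T(\alpha)$, $K(\alpha)$, $L(\alpha,\beta)$, $\sigma(\alpha,\beta)$, $J(\alpha,\beta)$.

A *chart* is a choice of linear coordinates $u,v,y_1,\dots,y_{N-2}$ with $q=2uv+\sum y_j^2$. Put
$$\xi=T(u)=\frac{\partial}{\partial v},\qquad \eta_j=T(y_j),\qquad \tau=\frac{\Delta}{2\xi^2}.$$
By Fourier transform, regard $D$ as the ring of differential operators on $\operatorname{Spec}\mathbb C[\partial_1,\dots,\partial_N]$, with $x_i$ acting as minus the $i$th partial derivative. Then $\xi,\eta,\tau$ are coordinates on $\{\xi\ne0\}$, and
$$D[\xi^{-1}]=D_Y\otimes D_\tau,\qquad D_Y=\mathbb C[\xi^{\pm1},\eta]\langle\partial_\xi,\partial_\eta\rangle,\qquad D_\tau=\mathbb C\langle\tau,\partial_\tau\rangle .$$
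Put $\theta=\tau\partial_\tau$, $h=\sigma(u,v)$ and $\sigma_j=\sigma(y_j,u)$. The $\sigma_j$ commute, and $[h,\sigma_j]=\sigma_j$. Hence
$$g=\exp\Big(\xi^{-1}\sum\eta_j\sigma_j\Big)$$
is a finite sum. Let $\mathcal U\subset D[\xi^{-1}]\otimes\operatorname{End}V$ be the algebra generated by (1.1) and $\xi^{-1}$.

**Proposition 3.1.** *We have $g^{-1}\mathcal Ug=D_Y\otimes\mathcal W$, where $\mathcal W\subset D_\tau\otimes\operatorname{End}V$ is generated by*
$$\tau,\qquad \vartheta=\theta-\tfrac12h,\qquad \mathsf y=\partial_\tau(\theta+s-h)+\tfrac12\sum\sigma_j^2,$$
$$\sigma(y_i,y_j),\qquad Q_j=\sigma(v-\tau u,y_j).$$

*Proof.* Define
$$\Pi(\alpha_1,\alpha_2,\alpha_3)=\sum_{\rm cyc}T(\alpha_1)J(\alpha_2,\alpha_3)=\sum_{\rm cyc}T(\alpha_1)\sigma(\alpha_2,\alpha_3).$$
The two sums agree because the terms involving $L$ cancel. Taking $\alpha_1=u$ expresses every $\xi J(\alpha_2,\alpha_3)$ through $\Pi$, the $T$'s and the $J(\,\cdot\,,u)$. Every $K_i$ is obtained from $K(u)$ by brackets with $\mathfrak{so}(N)$. So $\mathcal U$ is generated by
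$$\xi^{\pm1},\quad\eta_j,\quad\tau,\quad H,\quad J(u,v),\quad J(y_j,u),\quad K(u),\quad\text{and the }\Pi\text{'s}.$$

The chain rule gives
$$u\xi=-\partial_\tau,\qquad L(y_j,u)=-\xi\partial_{\eta_j},\qquad L(u,v)=\xi\partial_\xi-2\theta,$$
$$E=-\xi\partial_\xi-\sum\eta_j\partial_{\eta_j}-N .$$
Put $h'=h-\xi^{-1}\sum\eta_j\sigma_j$. Expanding (1.1) gives
$$\xi K(u)+\tfrac12\sum J(y_j,u)^2=\tfrac12u^2\Delta+u\xi(1-s+h')+\tfrac12\sum\sigma_j^2 .\tag{3.1}$$
Conjugation $X\mapsto g^{-1}Xg$ fixes $\xi,\eta_j,\tau,\partial_\tau,\sigma_j,H$ and $J(u,v)$. It sends $J(y_j,u)$ to $-\xi\partial_{\eta_j}$ and $h'$ to $h$. In particular it sends (3.1) to $\mathsf y$. So the conjugates of the generators other than the $\Pi$'s generate the same algebra as $D_Y,\tau,\vartheta,\mathsf y$.

The elements $\xi^{-1}g^{-1}\Pi g$ span a space of matrix polynomials in $\eta/\xi$ and $\tau$. This space is stable under the derivations $\xi\partial_{\eta_j}$, because the span of the $\Pi$'s is stable under $\operatorname{ad}J(y_j,u)$. By Taylor's formula, in the presence of $D_Y$ it may be replaced by its restriction to $\eta=0$. That restriction is spanned by $\sigma(y_i,y_j)$, $\tau\sigma(y_i,y_j)$ and $Q_j$. ∎

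### The scalar and spin cases

Let $B$ be a $D_Y\otimes D_\tau$-module. If $V$ is trivial, put
$$\widetilde B=B,\qquad \mathsf r=\tau,\qquad \mathsf d=\mathsf y=(\theta+s+1)\partial_\tau.\tag{3.2}$$

Now let $V$ be a spin or half-spin module. Write $\sigma(\alpha,\beta)=\frac14[\gamma(\alpha),\gamma(\beta)]$, where $\gamma(\alpha)^2=\alpha\cdot\alpha$. Then $\sigma_j^2=0$, and $V=V_+\oplus V_-$ with $h=\pm\frac12$ on $V_\pm$. Let $\mathcal C$ be the algebra generated by the $\sigma(y_i,y_j)$. Both $V_\pm$ are irreducible $\mathcal C$-modules, and they are isomorphic exactly when $N$ is odd.

Let $\mathsf r$ be a scalar multiple of
$$\gamma(v-\tau u)\gamma(y_1)\quad(N\text{ even}),\qquad \gamma(v-\tau u)\gamma(y_1)\cdots\gamma(y_{N-2})\quad(N\text{ odd}),$$
normalized by $\mathsf r^2=\tau$. Each $Q_j$ is $\mathsf r$ times a unit of $\mathcal C$. Since $\gamma(u)V_+=0$, the operator $\mathsf r$ restricts to a constant isomorphism $V_+\to V_-$. Thus
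$$B\otimes V=\widetilde B\otimes V_+,\qquad \widetilde B=B\oplus\mathsf rB .$$
For odd $N$, $\mathsf r$ commutes with $\mathcal C$, and $\mathcal C=1\otimes\operatorname{End}V_+$. For even $N$, $\mathcal C$ is generated by $1\otimes\operatorname{End}V_+$ and $h$.

Put $\mathsf d=[\mathsf y,\mathsf r]$, a rank-one Dunkl operator. The formula for $\mathsf y$ gives, for $b\in B$,
$$\mathsf d\,b=\mathsf r\,\partial_\tau b,\qquad \mathsf d(\mathsf rb)=(\theta+s+\tfrac12)b,\qquad \mathsf d^2=\mathsf y.\tag{3.3}$$

In both the scalar and spin cases, it follows that $B\otimes V$ is simple over $D_Y\otimes\mathcal W$ if and only if $\widetilde B$ is simple under $D_Y,\mathsf r,\mathsf d,\vartheta$ and, when $N$ is even, $h$.

## 4. The local criterion

Let $B$ be a holonomic $D_Y\otimes D_\tau$-module. Its Kashiwara–Malgrange filtration [K, M, MM] is an exhaustive decreasing filtration $(B^l)_{l\in\mathbb Z}$ with these properties:

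* each $B^l$ is a finitely generated $D_Y\langle\tau,\theta\rangle$-module;
* $\partial_\tau B^l\subset B^{l-1}$ and $\tau B^l\subset B^{l+1}$, with $\tau B^l=B^{l+1}$ for large $l$;
* on $B^l/B^{l+1}$, the operator $\theta$ satisfies a polynomial whose roots have real part in $[l,l+1)$.

Let $G_\alpha=G_\alpha(B)$ be the generalized $\alpha$-eigenspace of $\theta$ in the associated graded module. Then $B/B^l=\bigoplus_{\operatorname{Re}\alpha<l}G_\alpha$. Since $\tau\partial_\tau=\theta$ and $\partial_\tau\tau=\theta+1$,
$$\partial_\tau:G_\alpha\to G_{\alpha-1}\quad\text{is bijective for }\alpha\ne0.\tag{4.1}$$
If $B$ is simple and $\tau$ is injective, then $B^0\ne0$, so $B=\sum_j\partial_\tau^jB^0$. Projecting to $G_{-1}$ in $B/B^0$ gives $G_{-1}=\partial_\tau G_0$. So in this case
$$\partial_\tau:G_\alpha\to G_{\alpha-1}\quad\text{is surjective for all }\alpha.\tag{4.2}$$

**Definition.** $\Sigma(P)$ is the set of $\alpha$ such that $G_\alpha(P[\xi^{-1}])\ne0$ in some chart.

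**Proposition 4.1.** *Let $(V,c)$ be basic and let $B$ be simple holonomic. Consider the conditions:*

* **(2′)** *$\tau$ is locally nilpotent on $B$, and $s+\kappa\in\mathbb Z_{>0}$;*
* **(3′)** *$\tau$ is injective, and $G_{\kappa-s-1}\ne0$;*
* **(4′)** *$\tau$ is injective, $N$ is odd, $\kappa=\frac12$, and $B[\tau^{-1}]\cong\tau^{1/2}B[\tau^{-1}]$.*

*If none holds, then $B\otimes V$ is simple over $D_Y\otimes\mathcal W$. For $\kappa\le\frac12$ the converse also holds.*

*Proof.* **Step 1: the torsion case.** Suppose $\tau$ is locally nilpotent. For $\kappa=1$, condition (2′) holds and there is nothing to prove. Let $\kappa\le\frac12$.

By Kashiwara's equivalence, $B=B_0\otimes\mathbb C[\partial_\tau]\delta$ with $B_0$ simple over $D_Y$. By Dixmier's form of Schur's lemma, $\operatorname{End}_{D_Y}B_0=\mathbb C$, so the factor $B_0$ does not affect simplicity.

Put $\delta_j=\partial_\tau^j\delta$, so that $\theta\delta_j=-(j+1)\delta_j$. The $\delta_j$, together with the $\mathsf r\delta_j$ in the spin case, form a chain of basis vectors with distinct $\vartheta$-eigenvalues. The operator $\mathsf r$ moves every vector except the top one a step up, with nonzero coefficient. The operator $\mathsf d$ moves a step down:
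$$\mathsf d\delta_j=(s-j-1)\delta_{j+1}\qquad(\kappa=0),$$
$$\mathsf d\delta_j=\mathsf r\delta_{j+1},\qquad \mathsf d(\mathsf r\delta_j)=(s-j-\tfrac12)\delta_j\qquad(\kappa=\tfrac12).$$
So the module is reducible exactly when $s+\kappa\in\mathbb Z_{>0}$.

From now on $\tau$ is injective. Put $B^\circ=B[\tau^{-1}]$, which is simple over $D_Y\otimes D_\tau[\tau^{-1}]$.

**Step 2: $B^\circ\otimes V$ is simple over $D_Y\otimes\mathcal W[\tau^{-1}]$ exactly when (4′) fails.** For each nonzero value of $\tau$, the $\sigma(y_i,y_j)$ and $Q_j$ span the action of a standard copy of $\mathfrak{so}(N-1)$. If $V$ is trivial or $N$ is even, the branching rule shows that $V$ is irreducible under it. By Burnside's theorem and Nakayama's lemma, these matrices generate $\mathbb C[\tau^{\pm1}]\otimes\operatorname{End}V$ over $\mathbb C[\tau^{\pm1}]$. Adjoining $\vartheta$ gives $\mathcal W[\tau^{-1}]=D_\tau[\tau^{-1}]\otimes\operatorname{End}V$. So the module is simple.

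In the remaining case, $N$ is odd, $V$ is the spin module and $s=0$. By (3.3), $\mathsf d=\frac12\partial/\partial\mathsf r$ on the double cover $\mathsf r^2=\tau$. Over $D_Y\otimes D_\tau[\tau^{-1}]$, with $\partial_\tau$ acting as $\mathsf r^{-1}\mathsf d$, we therefore have
$$\widetilde B[\tau^{-1}]=B^\circ\oplus\tau^{1/2}B^\circ .$$
If the summands are not isomorphic, every nonzero submodule contains one of them. It then contains both, since $\mathsf r$ interchanges them. If they are isomorphic, an isomorphism extends $\mathsf r$-linearly to a nonscalar endomorphism, so the module is not simple.

A nonzero proper submodule of the localization meets $B\otimes V$ in a nonzero proper submodule. Hence (4′) implies reducibility.

**Step 3: simplicity when (3′) and (4′) fail.** Let $M\subset B\otimes V$ be a nonzero submodule. By Step 2, $M[\tau^{-1}]=B^\circ\otimes V$. Each $B^l\otimes V$ is finitely generated over $D_Y\langle\tau,\vartheta\rangle$, and $\tau$ is a normal element of this algebra. So a single power of $\tau$ carries $B^l\otimes V$ into $M$. Consequently $B^l\otimes V\subset M$ for all large $l$.

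The operator $\mathsf y$ maps $B^l\otimes V$ into $B^{l-1}\otimes V$. Its term $\frac12\sum\sigma_j^2$ preserves the filtration. On the $m$-eigenspace of $h$, the induced graded map is therefore
$$(\theta+s-m+1)\partial_\tau:G_\alpha\to G_{\alpha-1}.$$
By (4.2) this is onto, except possibly when $\alpha-1=m-s-1$. But $m\in\kappa-\mathbb Z_{\ge0}$ and $G_{\kappa-s-1}=0$, so (4.2) gives $G_{m-s-1}=0$. Thus the map is always onto. Descending induction on $l$ gives $M=B\otimes V$.

**Step 4: (3′) implies reducibility for $\kappa\le\frac12$.** Put $\beta=\kappa-s-1$ and choose $l>\operatorname{Re}\beta$. Let $\widetilde B^l$ be $B^l$ in the scalar case and $B^l\oplus\mathsf rB^l$ in the spin case. Set
$$M=\sum_{j\ge0}\mathsf d^j\widetilde B^l\ne0 .$$
This space is stable under $D_Y$, $\mathsf d$, $\vartheta$ and $h$. It is also stable under $\mathsf r$, because $\mathsf r\widetilde B^l\subset\widetilde B^l$ and $\mathsf r\mathsf d$ is a polynomial in $\vartheta$ and $h$.

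By (3.2) and (3.3), the $B$-component of $\mathsf d\widetilde B$ lies in $(\theta-\beta)B$. So $M$ is killed by the surjection
$$\widetilde B\to B\to B/B^l\to G_\beta/(\theta-\beta)G_\beta .$$
The target is nonzero, since $\theta-\beta$ is nilpotent on $G_\beta\ne0$. Hence $M$ is proper. ∎

## 5. Proof of Theorem C

By Lemma 2.2 we may assume that (1) fails. Conditions (2)–(4) are unchanged on passing to the basic pair of that lemma; for (3), use (4.1). Condition (5) is also unchanged, since $\Psi$ is an equivalence and tensoring with $C$ preserves local nilpotence. So assume that $(V,c)$ is basic.

Since $P\not\cong\mathbb C[x]$, Kashiwara's equivalence shows that the $\partial_i$ are not all locally nilpotent on $P$. Hence (5) implies reducibility. Isotropic vectors span $\mathbb C^N$, so $B=P[\xi^{-1}]$ is nonzero in at least one chart. Whenever it is nonzero, it is simple holonomic and contains $P$.

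In every such chart, (2) is equivalent to (2′). Condition (4) is equivalent to (4′), because $\Delta=2\xi^2\tau$ and a simple $\xi$-torsion-free module is the unique simple submodule of its localization. By definition, (3) says that (3′) holds in some chart.

Suppose (2), (3) or (4) holds and $\kappa\le\frac12$. By Propositions 3.1 and 4.1, some $F[\xi^{-1}]$ has a nonzero proper $\mathcal U$-submodule. Its intersection with $F$ is a nonzero proper $\mathfrak g$-submodule.

For $(\kappa,s)=(1,0)$, condition (2) coincides with (2) for $(\frac12,\frac12)$, and (3) coincides with (3) for $(\frac12,-\frac12)$. Lemma 2.3 then gives reducibility.

Conversely, suppose (2)–(5) fail, and let $M\subset F$ be a nonzero submodule. Proposition 4.1 gives $M[\xi^{-1}]=F[\xi^{-1}]$ in every chart. So all $\partial_i$ are locally nilpotent on $F/M$. As (5) fails, $M=F$.

It remains to prove the two assertions about (5). The first holds because a polynomial with nonzero constant term is invertible wherever the $\partial_i$ are locally nilpotent.

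For the second, $H$ is diagonalizable on $F$, with eigenvalues in one coset of $\mathbb Z$. Write $F_m$ for the eigenspaces. Suppose $F_m\ne\sum K_iF_{m-1}$. By the Poincaré–Birkhoff–Witt theorem, the submodule generated by $\bigoplus_{j>0}F_{m-j}$ meets $F_m$ in $\sum K_iF_{m-1}$. The quotient by it is nonzero and has degrees bounded below. So (5) holds.

Conversely, let $Q$ be a quotient as in (5). The centre of $U(\mathfrak g)$ acts on the common kernel of the $\partial_i$ in $Q$ through the Harish-Chandra map to the centre of $U(\mathfrak l)$. The latter centre is finite over the image, so $H$ has finitely many eigenvalues on this kernel. Hence the degrees of $Q$ are bounded below. Its lowest component is a nonzero quotient of some $F_m/\sum K_iF_{m-1}$. ∎

## 6. Proof of Theorem A

By Lemma 2.2, assume that $(V,c)$ is basic. Put $P=P_A$.

### 6.1. The exponents

The Fourier transform of $P$ is the direct image of $\mathcal O_A$. So $\Delta$ is locally nilpotent if $f=0$, and injective otherwise.

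Suppose $f\ne0$. In a chart, $\tau|_A=f/(2\xi^2)$. The comparison theorem for nearby and vanishing cycles [K, M, MM] gives two statements.

* For $\alpha\in\mathbb Z_{\ge0}$, $G_\alpha\ne0$ if and only if $\tau|_A$ has a zero.
* For other $\alpha$, $G_\alpha\ne0$ if and only if $e^{-2\pi i\alpha}$ is a monodromy eigenvalue on the reduced cohomology of a Milnor fibre of $\tau|_A$ at one of its zeros.

At a noncritical zero, the Milnor fibre is contractible. At a critical zero, $\tau|_A$ is a sum of $k$ squares of local coordinates. The Milnor fibre is then homotopy equivalent to $S^{k-1}$, with monodromy $(-1)^k$ on reduced cohomology. Therefore $\Sigma(P)$ is the union of
$$\begin{aligned}&\mathbb Z_{\ge0},&&\text{if $f$ has a zero on }A\setminus\{0\},\\ &\tfrac k2+\mathbb Z,&&\text{if $f$ has a critical zero on }A\setminus\{0\}.\end{aligned}\tag{6.1}$$

The isomorphism in (4) exists exactly when the connection $f^{1/2}\mathcal O$ on $A\setminus f^{-1}(0)$ is trivial. This means that $f$ is the square of a polynomial.

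### 6.2. The case $0\notin A$

Some operator $z\cdot\partial-1$ is locally nilpotent on $P$, so (5) fails. Condition (2) is (c). By (6.1), condition (3) is equivalent to "(d) or (e)". For constant $f$, condition (4) is (b). For nonconstant $f$, condition (4) forces $f$ to be the square of an affine function; then $k=1$ and (e) holds. Theorem C completes this case.

### 6.3. Preparations for $0\in A$

Now $A=Z^\perp$ with $0\ne Z\ne\mathbb C^N$. Put $R=Z\cap Z^\perp$ and $p=\operatorname{rank}q|_Z$, so that $N=p+k+2\dim R$.

In linear coordinates $(z,w)$ with $Z=\{w=0\}$, we have $P=\mathbb C[z,\zeta]$. Here $\partial/\partial w_j$ acts as $\zeta_j$, and $w_j$ acts as $-\partial/\partial\zeta_j$. Thus
$$E=\deg_z-\deg_\zeta-\dim A .$$
Write $P_e$, $e\in\mathbb Z$, for its eigenspaces.

For trivial $V$, put $\overline P_e=P_e/\sum K_iP_{e-1}$. Then (5) holds exactly when some $\overline P_e$ is nonzero. Direct expansion gives
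$$K_i\partial_j-K_j\partial_i=L_{ij}(E+c-1),\qquad 2K_i-\sum_jL_{ij}x_j=(E-2s)x_i .$$
Let $e\ne1-c$. By the first identity, $\mathfrak{so}(N)$ acts trivially on $\overline P_e$. Since $w_1$ is surjective on $P$, the second identity then gives
$$\overline P_e=\begin{cases}0,&e\ne2s,\\ P_{2s}/\mathfrak{so}(N)P_{2s},&e=2s,\end{cases}\qquad\text{for }e\ne1-c.\tag{6.2}$$

If $R\ne0$, choose a chart in which $\partial/\partial v$ points along $R$. Both $u$ and $\partial/\partial v$ are locally nilpotent on $P$. So $L(u,v)=u\,\partial/\partial u-v\,\partial/\partial v$ is diagonalizable with strictly negative eigenvalues, and $\mathfrak{so}(N)P=P$. Hence
$$R\ne0\ \Longrightarrow\ \overline P_e=0\quad\text{for all }e\ne1-c.\tag{6.3}$$

We also use two classical conformally covariant operators. For $j\ge1$, $\Delta^j$ intertwines the scalar module with $s=j$ and the one with $s=-j$. The Dirac operator $\sum\gamma(x_i)\partial_i$ intertwines a half-spin module with $s=\frac12$ and the opposite one with $s=-\frac12$. These are operator identities, so they hold on $P$. Both maps are nonzero because $P$ is faithful.

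### 6.4. The case $0\in A$ and $c-\kappa\notin\mathbb Z$

Here $V$ is trivial and $c\notin\mathbb Z$, so $e\ne1-c$ for every $e$.

If $R\ne0$, then (5) fails by (6.3). The nonzero points of $R$ are critical zeros of $f$. Theorem C and (6.1) give exactly (c), (d) and (e).

Let $R=0$, and take $(z,w)$ orthonormal. Then $p,k\ge1$. We must show that $F$ is reducible exactly when $s\in\mathbb Z_{<0}$ or $s\in\frac k2+\mathbb Z$.

*If $s\in\mathbb Z_{<0}$:* the operator $\Delta=\Delta_z+\sum\zeta_j^2$ raises the $\zeta$-degree of every nonzero polynomial by two. So the image of $\Delta^{-s}$ is a nonzero proper submodule.

*If $s\in\frac k2+\mathbb Z$:* the algebra $\mathfrak{so}(N)$ is spanned by $\mathfrak{so}(p)$, $\mathfrak{so}(k)$ and the operators
$$L(z_i,w_j)=z_i\zeta_j+\partial_{z_i}\partial_{\zeta_j}.\tag{6.4}$$
Consider the functional $\phi(b)=\big(e^{(\Delta_z-\Delta_\zeta)/2}b\big)(0)$. It satisfies $\phi(z_ib)=\phi(\partial_{z_i}b)$ and $\phi(\zeta_jb)=-\phi(\partial_{\zeta_j}b)$, so it kills $\mathfrak{so}(N)P$. It is nonzero on every $z_1^{2i}\zeta_1^{2j}$, and hence on $P_{2s}$. By (6.2), condition (5) holds.

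*If neither holds:* condition (3) fails by (6.1), since the origin is the only critical point of $f$. It remains to show that $P_{2s}=\mathfrak{so}(N)P_{2s}$. We may assume $2s\in\mathbb Z$, so $2s+k$ is odd. Since $c=(p+k-2s)/2\notin\mathbb Z$, the number $p$ is even, and so $p\ge2$.

Every monomial of $P_{2s}$ has odd $z$-degree or odd $\zeta$-degree. Those of odd $z$-degree lie in $\mathfrak{so}(p)P$, since $\mathfrak{so}(p)$ has no invariants of odd degree. If $k\ge2$, the others similarly lie in $\mathfrak{so}(k)P$.

If $k=1$, then $s\in\mathbb Z_{\ge0}$, so the $z$-degree exceeds the $\zeta$-degree. By (6.4), a monomial of odd $\zeta$-degree $j$ is congruent modulo $\mathfrak{so}(N)P$ to a multiple of one of $\zeta$-degree $j-2$. For $j=1$ it is congruent to zero. Induction on $j$ finishes this case.

### 6.5. The case $0\in A$ and $c-\kappa\in\mathbb Z$

We must show that $F$ is reducible unless $Z=Z^\perp$ and $s=\kappa=0$. In that exceptional case none of (a)–(f) holds, and we must show irreducibility. By Lemma 2.3 it suffices to treat $\kappa\le\frac12$.

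**(i) $p\ge1$ and $\dim Z\ge2$.** For $\kappa=0$, put $\omega=q$. For $\kappa=\frac12$, let $\omega=\sum x_i\gamma(x_i)$ be Clifford multiplication into $P\otimes V$. Its source uses the opposite half-spin module if $N$ is even. In the spin case, (1.1) becomes
$$K_i=x_i(H+\tfrac12)-\tfrac12q\partial_i-\tfrac12\omega\gamma(x_i),$$
and $q$ factors through $\omega$. In both cases, $K_i$ maps $\ker(H+\kappa)$ into $\operatorname{im}\omega$. To obtain (5), it therefore suffices to show that no $P_e\otimes V$ is contained in $\operatorname{im}\omega$.

Write $\omega=\omega_0+\omega_1$, where $\omega_0$ is the restriction to $Z$ and $\omega_1$ lowers the $\zeta$-degree. Since $q|_Z\ne0$, the operator $\omega_0$ is injective. So the top $\zeta$-homogeneous part of any element of $\operatorname{im}\omega$ lies in $\operatorname{im}\omega_0$.

Choose a nonzero isotropic point $z^0\in Z$, and coordinates with $z_1(z^0)\ne0$. The matrix $\omega_0(z^0)$ is not surjective; pick $v_0\in V$ outside its image. Then no $z_1^i\zeta_1^j\otimes v_0$ lies in $\operatorname{im}\omega$. These elements occur in every degree.

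**(ii) $p=\dim Z=1$.** Take $Z$ to be the $x_1$-axis. The copy of $\mathfrak{sl}_2$ spanned by $\partial_1,H,K_1$ preserves the filtration by $\zeta$-degree. On the $j$th graded piece it acts by
$$\partial_1,\qquad H=x_1\partial_1+m_j,\qquad K_1=x_1(\tfrac12x_1\partial_1+m_j),\qquad m_j=c-N+1-j .$$
Its Casimir element $H(H-1)-2K_1\partial_1$ acts there by $m_j(m_j-1)$. For large $j$, this differs from all earlier values. So the $j$th piece lifts to an $\mathfrak{sl}_2$-submodule of $F$. Also $-2m_j$ is then a positive integer, and $K_1$ kills $x_1^{-2m_j}$ in that piece.

The vectors killed by a power of $K_1$ thus form a nonzero $\mathfrak g$-submodule. It is proper, because it omits the high powers of $x_1$ in $\zeta$-degree zero.

**(iii) $p=0$ and $k>0$.** Here $R=Z\ne0$ and $k\equiv N\pmod2$. By (6.1),
$$\kappa-s-1\in\tfrac N2+\mathbb Z=\tfrac k2+\mathbb Z\subset\Sigma(P).$$
So (3) holds.

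**(iv) $p=k=0$, that is, $Z=Z^\perp$.** Choose coordinates with $q=2\sum_{i=1}^nz_iw_i$. On $P$ we have
$$\Delta=2\sum\zeta_i\partial_{z_i},\qquad q=-2\sum z_i\partial_{\zeta_i}.$$
If $s>0$, then (2) holds. If $s<0$ and $\kappa=0$, the image of $\Delta^{-s}$ is a nonzero proper submodule.

Let $s=-\frac12$ and $\kappa=\frac12$. Identify the spinors with the exterior algebra on the $\gamma(z_i)$. Modulo the $\zeta_i$, the Dirac operator is the de Rham differential of $\mathbb C^n$. Since $n\ge2$, this maps onto neither the even forms nor the odd forms. So the Dirac operator has proper image for either choice of $V$.

Finally let $s=\kappa=0$, so that $c=n$. Conditions (1)–(4) fail, and by (6.3) only $\overline P_{1-n}$ can be nonzero. On $P_{-n}$ we have $K_i=-\frac12q\partial_i$. Since $\partial_{z_1}$ is surjective,
$$\sum K_iP_{-n}=qP_{-n-1}.$$
The operators $q,E+n,\Delta$ span a copy of $\mathfrak{sl}_2$. It preserves total degree in $\mathbb C[z,\zeta]$, so it acts locally finitely. Hence $q$ maps its weight space $P_{-n-1}$, of weight $-1$, onto its weight space $P_{1-n}$, of weight $1$. So (5) fails, and $F$ is irreducible.

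This proves Theorem A. ∎

### 6.6. Proof of Corollary B

For trivial $V$ we have $\kappa=0$, and (a) and (b) never hold.

In part 1, $A=\{a\}$ and $f=a\cdot a$, so only (c) can hold.

In parts 2 and 3, $A$ is a nonzero isotropic linear subspace, so only (c) and (f) can hold. Moreover, $A=A^\perp$ exactly when $N=2n$ and $n_1=n_2$. Substituting $s=\frac N2-c$ gives the stated conditions. ∎

**Remark.** Xu also allows $N=2$, and Corollary B remains true there. In that case $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, each factor is generated by $\partial$ and $x^2\partial+cx$, and the modules are outer tensor products. For one factor, $\mathbb C[x]e^{ax}$ is irreducible when $a\ne0$. The module $\mathbb C[x]$ is reducible exactly for $c\in\mathbb Z_{\le0}$, and $\mathbb C[\partial]\delta$ exactly for $c\in\mathbb Z_{\ge2}$. Parts 1 and 2 follow.
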